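\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\def\findemo{\hfill \rule{6pt}{6pt}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\<{\langle}
\def\>{\rangle}
\def\cconv{\overline{\rm conv}}
\def\tn{|\!|\!|}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\baselineskip=14pt
\frenchspacing

\title{Topological properties of spheres\\ and rotund renorming of dual Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All Banach spaces in this paper are real and all topological spaces are Hausdorff. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of a Banach space $X$. A set $K\subseteq B_{X^*}$ is \emph{norming} if $\sup_{x^*\in K}|x^*(x)|$ defines an equivalent norm on $X$. A subspace $F\subseteq X^*$ is norming if its unit ball is, and $\sigma(X,F)$ is the topology of pointwise convergence on $F$. A \emph{slice} of a set is its intersection with an open half-space. For a compact space $K$, we denote by $P(K)$ the set of Radon probabilities on $K$ with the weak$^*$ topology.\\

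Ferrari, Orihuela and Raja \cite{FOR} described rotund and $\sigma(X,F)$-LUR renormability through generalized metric properties of spheres. For dual spaces they proved that an equivalent dual rotund norm exists exactly when some equivalent dual norm has a sphere with a $G_\delta$-diagonal, and that an equivalent dual $w^*$-LUR norm exists exactly when some such sphere is a Moore space. We shall weaken the hypotheses of both results, and also those of their main theorem in the case of the weak topology. In the rotund case we obtain a topological characterization that does not depend on the choice of the norm.\\

Let us fix the terminology. A norm is \emph{rotund} if its unit sphere contains no nontrivial segment. Given a topology $\tau$, it is \emph{$\tau$-LUR} if $2\|x\|^2+2\|x_n\|^2-\|x+x_n\|^2\to0$ implies $x_n\to x$ for $\tau$, and it is \emph{LUR} if this holds for the norm topology. A \emph{symmetric} on a set $T$ is a function $\rho:T\times T\to[0,+\infty)$ such that $\rho(x,y)=\rho(y,x)$ and which vanishes exactly on the diagonal. A space $T$ is \emph{symmetrized} by $\rho$ if its open sets are the sets $U$ that contain some ball $B_\rho(x,\varepsilon)=\{y:\rho(x,y)<\varepsilon\}$ around each $x\in U$. It is \emph{semi-metrized} by $\rho$ if the balls around each point form a neighbourhood base. A regular space is a \emph{Moore space} if it has a sequence of open covers whose stars at each point form a neighbourhood base. The next notion is due to Orihuela, Smith and Troyanski \cite{OST}.

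\begin{defi}
A topological space $T$ has $(*)$ if there are families ${\mathcal U}_n$, $n\in\N$, of open sets with the following property: for distinct $x,y\in T$ there is $n$ such that $\{x,y\}$ meets $\bigcup{\mathcal U}_n$ but is contained in no member of ${\mathcal U}_n$.
\end{defi}

If every ${\mathcal U}_n$ is required to cover $T$, this is the $G_\delta$-diagonal property. Our main result says that the covering requirement can be removed from \cite[Theorem 1.6]{FOR}.

\begin{theo}\label{dual}
For every Banach space $X$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $X^*$ admits an equivalent dual rotund norm;
\item[(ii)] $(X^*,w^*)$ has $(*)$;
\item[(iii)] $(S_{X^*},w^*)$ has $(*)$;
\item[(iv)] $(B_{X^*},w^*)$ has $(*)$;
\item[(v)] some $w^*$-compact norming subset of $B_{X^*}$ has $(*)$.
\end{itemize}
\end{theo}

The equivalence of $(i)$--$(iv)$ was known when the members of the families ${\mathcal U}_n$ are slices \cite[Theorem 2.7]{OST}. Without slices, Smith \cite{Smi19} proved it for Asplund spaces. Outside the dual setting the slices are needed \cite[Example 1]{OST}. We shall deduce Theorem \ref{dual} from a result on measures.

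\begin{theo}\label{CK}
For every compact space $K$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $K$ has $(*)$;
\item[(ii)] there is a bounded, lower semicontinuous, strictly convex function on $P(K)$;
\item[(iii)] $C(K)^*$ admits an equivalent dual rotund norm;
\item[(iv)] $C(K)^*$ admits an equivalent dual rotund lattice norm.
\end{itemize}
\end{theo}

Such renormings were previously obtained for descriptive compacta \cite{Raj03}, for Gruenhage compacta \cite{Smi09}, and for scattered compacta with $(*)$ \cite[Theorem 3.1]{OST}. The paper \cite{Smi19} ends with two questions, repeated in the survey \cite[Section 6]{Smi24}: whether the Asplund hypothesis can be dropped, and whether the scatteredness hypothesis can be dropped. Theorems \ref{dual} and \ref{CK} answer both in the affirmative. They have the following consequences, the second of which removes the slices from \cite[Corollary 2.9]{GOR}.

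\begin{coro}\label{images}
\begin{itemize}
\item[(a)] A continuous image of a compact space with $(*)$ has $(*)$.
\item[(b)] A compact convex subset $Q$ of a locally convex space admits a lower semicontinuous strictly convex function if and only if $Q$ has $(*)$, if and only if $\overline{{\rm ext}(Q)}$ has $(*)$.
\end{itemize}
\end{coro}

We turn to local uniform rotundity. By \cite[Theorem 1.1]{FOR}, $X$ has an equivalent $\sigma(X,F)$-lsc and $\sigma(X,F)$-LUR norm if and only if, for some equivalent $\sigma(X,F)$-lsc norm, $(S_X,\sigma(X,F))$ is symmetrized by a symmetric $\rho$ such that each point lies in slices of arbitrarily small $\rho$-diameter. In the dual case neighbourhoods may replace slices \cite[Theorem 1.4]{FOR}. The authors asked whether the condition on diameters can then be omitted, and expected a negative answer. The answer is positive, by classical results on generalized metric spaces.

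\begin{theo}\label{sym-dual}
A dual Banach space $X^*$ admits an equivalent dual $w^*$-LUR norm if and only if it admits an equivalent dual norm such that $(S_{X^*},w^*)$ is symmetrizable.
\end{theo}

In a general Banach space some condition on slices must remain. Let us say that $(S_X,\sigma(X,F))$ is \emph{symmetrized with slices} if it is symmetrized by a symmetric $\rho$ such that every ball $B_\rho(x,\varepsilon)$ contains a $\sigma(X,F)$-open slice of $S_X$ containing $x$. Nothing is assumed about diameters. This is enough for the weak topology, but not for an arbitrary $F$.

\begin{theo}\label{sym-weak}
For every Banach space $X$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $X$ admits an equivalent LUR norm;
\item[(ii)] $X$ admits an equivalent weakly LUR norm;
\item[(iii)] $X$ admits an equivalent norm such that $(S_X,w)$ is symmetrized with slices.
\end{itemize}
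\end{theo}

The equivalence of $(i)$ and $(ii)$ is a theorem of Molt\'o, Orihuela, Troyanski and Valdivia \cite{MOTV}.

\begin{theo}\label{example}
There are a Banach space $X$ with a $\sigma(X,F)$-lsc norm, where $F\subseteq X^*$ is a norming subspace, such that $(S_X,\sigma(X,F))$ is symmetrized with slices but $X$ has no equivalent $\sigma(X,F)$-lsc and $\sigma(X,F)$-LUR norm.
\end{theo}

Section 2 attaches a convex function and a compact semigroup to a countable family of closed relations on a compact convex set. Section 3 shows that on $P(K)$ this function can be made strictly convex when $K$ has $(*)$. Theorems \ref{dual} and \ref{CK} and Corollary \ref{images} follow in Section 4. The last section, which is independent of the others, contains the results on symmetrics.

\section{A semigroup principle}

It is convenient to express $(*)$ with closed sets. We call a sequence $(Z_n)$ of closed subsets of $T\times T$ \emph{separating} if for all distinct $x,y\in T$ there is $n$ such that
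\[ (x,y)\in Z_n \quad\mbox{and}\quad \{(x,x),(y,y)\}\not\subseteq Z_n . \]
A space has $(*)$ if and only if it has a separating sequence. Indeed, given ${\mathcal U}_n$, let $Z_n$ be the complement of $\bigcup\{U\times U:U\in{\mathcal U}_n\}$. Given $Z_n$, let ${\mathcal U}_n$ consist of the open sets $U$ with $(U\times U)\cap Z_n=\emptyset$.

The proofs in \cite{FOR} and \cite{Smi19} build countably many compact convex sets by a derivation, and Smith then studies the extreme points of the intersection of a sequence of them. We follow this plan, but we close the family under more operations. The intersections then become closed convex hulls of orbits of a compact semigroup, to which the methods of Ellis \cite{Ell} apply. Extreme points of convex hulls of orbits also appear in the criterion of Dantas and Doucha \cite[Theorem 3.1]{DD} for group-invariant rotund norms on separable spaces.\\

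Throughout this section $Q$ is a nonempty compact convex subset of a locally convex space and ${\mathcal Y}$ is a countable family of closed subsets of $Q^2$. A \emph{coordinate map} is a map $Q^k\to Q^l$ of the form $(x_1,\dots,x_k)\mapsto(x_{i_1},\dots,x_{i_l})$, repetitions being allowed. Let ${\mathcal R}$ be the smallest family of subsets of the finite powers of $Q$ such that:
\begin{itemize}
\item[a)] ${\mathcal R}$ contains $Q$, the members of ${\mathcal Y}$ and, for $t\in\Q\cap[0,1]$, the sets
\[ M_t=\{(a,b,(1-t)a+tb):a,b\in Q\};\]
\item[b)] ${\mathcal R}$ is stable under finite intersections, and under images and preimages by coordinate maps;
\item[c)] if $A\in{\mathcal R}$ and $A\subseteq Q$, then $\cconv(A)\in{\mathcal R}$.
\end{itemize}
The family ${\mathcal R}$ is countable and its members are compact. Let $\Sigma$ be the set of all maps $p:Q\to Q$, continuous or not, such that
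\begin{equation}\label{preserve}
(p(x_1),\dots,p(x_k))\in R\quad\mbox{whenever}\quad (x_1,\dots,x_k)\in R\in{\mathcal R}.
\end{equation}
Then $\Sigma$ is a compact subset of $Q^Q$ and a semigroup under composition, and $p\mapsto pq$ is continuous for each fixed $q$. Every $p\in\Sigma$ is affine, because it preserves $M_{1/2}$ and a bounded midpoint-affine real function on an interval is affine.

Enumerate as $(C_n)$ the nonempty convex subsets of $Q$ that belong to ${\mathcal R}$, and put
\[ D(x)=\bigcap\{C_n:x\in C_n\}\qquad(x\in Q). \]
This set is compact and convex, and every $p\in\Sigma$ maps it into itself.

\begin{lema}\label{orbit}
For every $x\in Q$, the orbit $\Sigma x=\{p(x):p\in\Sigma\}$ is compact and $D(x)=\cconv(\Sigma x)$. In particular ${\rm ext}(D(x))\subseteq\Sigma x$.
\end{lema}

\noindent
{\bf Proof.} Let ${\mathcal A}$ be the family of subsets of $Q$ that belong to ${\mathcal R}$ and contain $x$. We claim that $\Sigma x=\bigcap{\mathcal A}$. One inclusion is clear, so take $y\in\bigcap{\mathcal A}$. By the compactness of $Q^Q$, it suffices to find a map $p$ with $p(x)=y$ that satisfies finitely many given instances of (\ref{preserve}). Let $x_1=x,x_2,\dots,x_m$ be the distinct points involved. By b), these instances amount to a single condition $(p(x_1),\dots,p(x_m))\in R$, where $(x_1,\dots,x_m)\in R\in{\mathcal R}$. The projection of $R$ on the first coordinate belongs to ${\mathcal A}$, so $R$ contains a point $(y_1,\dots,y_m)$ with $y_1=y$. Any map with $p(x_i)=y_i$ will do, and the claim is proved.

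Clearly $\cconv(\Sigma x)\subseteq D(x)$. If an open half-space $H$ contains $\Sigma x$, then by the claim and compactness it contains some $A\in{\mathcal A}$. By c), $D(x)\subseteq\cconv(A)\subseteq\overline H$. The Hahn--Banach theorem gives $D(x)=\cconv(\Sigma x)$, and the last assertion is Milman's theorem.\findemo\\

For $x\in Q$ define
\[ \varphi_n(x)=\min\{t\in[0,1]:x\in(1-t)C_n+tQ\},\qquad \Phi(x)=\sum_{n=1}^{\infty}2^{-n}\varphi_n(x)^2 . \]
The epigraph of $\varphi_n$ in $Q\times[0,1]$ is the convex hull of $(C_n\times\{0\})\cup(Q\times\{1\})$, which is compact. Hence $\varphi_n$ and $\Phi$ are bounded, convex and lower semicontinuous. We have $\{\varphi_n=0\}=C_n$. For rational $t\in[0,1]$, the set $\{\varphi_n\le t\}$ is a projection of $M_t\cap(C_n\times Q^2)$, so it is again one of the sets $C_k$. It follows that
\begin{equation}\label{D}
D(x)=\{y\in Q:\varphi_n(y)\le\varphi_n(x)\mbox{ for all }n\}.
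\end{equation}
Consequently, for $a,b\in Q$ with midpoint $m$, the following conditions are equivalent:
\begin{itemize}
\item[(F1)] $\Phi(a)+\Phi(b)=2\Phi(m)$;
\item[(F2)] $\varphi_n(a)=\varphi_n(b)=\varphi_n(m)$ for all $n$, that is, $D(a)=D(b)=D(m)$;
\item[(F3)] $a,b\in D(m)$.
\end{itemize}
Indeed, (F1) and (F2) are equivalent by the strict convexity of the square, and (F3) implies (F2) by (\ref{D}) and the convexity of $\varphi_n$. We call such a pair $(a,b)$ \emph{flat}. Thus $\Phi$ is strictly convex if and only if all flat pairs lie on the diagonal. A flat pair is \emph{indecomposable} if it is not the midpoint in $Q^2$ of two distinct flat pairs.

\begin{prop}\label{collapse}
Let $(a,b)$ be an indecomposable flat pair and let $m=(a+b)/2$. There are $u,v\in\Sigma$ such that $u(y)=a$ and $v(y)=b$ for every $y\in Q$ satisfying $m+s(m-y)\in Q$ for some $s\in(0,1]$.
\end{prop}

\noindent
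{\bf Proof.} We first check that $a$ is an extreme point of $D(m)$. Suppose $a=(a_1+a_2)/2$ with $a_i\in D(m)$, and put $m_i=(a_i+b)/2\in D(m)$. The pair $(m_1,m_2)$ has midpoint $m$, so it is flat by (F3), and $D(m_i)=D(m)$ by (F2). Therefore $a_i,b\in D(m_i)$, so both pairs $(a_i,b)$ are flat. Indecomposability gives $a_1=a_2$.

By Lemma \ref{orbit} there is $p\in\Sigma$ with $p(m)=a$. Then $a$ is the midpoint of $p(a),p(b)\in D(m)$, whence $p(a)=p(b)=a$. The same argument applies to $b$. So the compact sets
\[ J_a=\{p\in\Sigma:p(a)=p(b)=a\},\qquad J_b=\{p\in\Sigma:p(a)=p(b)=b\} \]
are nonempty. Their union $J$ satisfies $J_aJ\subseteq J_a$ and $J_bJ\subseteq J_b$. By Zorn's lemma there is a minimal nonempty compact set $N\subseteq J$ with $JN\subseteq N$. The sets $N\cap J_a\supseteq J_aN$ and $N\cap J_b\supseteq J_bN$ are nonempty compact semigroups. The Ellis--Numakura lemma \cite{Ell} states that a nonempty compact semigroup in which the maps $p\mapsto pq$ are continuous has an idempotent. Choose idempotents $u\in N\cap J_a$ and $v\in N\cap J_b$. Minimality gives $Nv=N$, so $u=pv$ for some $p$, and hence $uv=u$. Exchanging the roles of $u$ and $v$, we get
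\[ uu=uv=u,\qquad vv=vu=v. \]

These identities imply that $(u(z),v(z))$ is flat for every $z\in Q$. Indeed, its midpoint $w$ satisfies $u(w)=u(z)$ and $v(w)=v(z)$, so (F3) holds. Now let $y$ and $s$ be as in the statement, and put $y_\pm=m\pm s(y-m)\in Q$. The pair $(a,b)=(u(m),v(m))$ is the midpoint of the two flat pairs $(u(y_\pm),v(y_\pm))$. Thus $u(y_+)=a=u(m)$ and $v(y_+)=b=v(m)$. As $u$ and $v$ are affine, $u(y)=a$ and $v(y)=b$.\findemo

\begin{rema}\rm
When $Q$ itself has $(*)$, as in Theorem \ref{dual}$(iv)$, there is a short way to a strictly convex function. Take for ${\mathcal Y}$ a separating sequence $(Z_n)$ of $Q$. Fix $x\in Q$, and let $\theta$ be any Radon probability on $E=\overline{{\rm ext}(D(x))}$ with barycentre $x$. By (\ref{D}) and Jensen's inequality, $D((a+b)/2)=D(x)$ for $\theta\otimes\theta$-almost every $(a,b)\in E^2$. For such a pair and any extreme point $e$ of $D(x)$, Lemma \ref{orbit} yields $p\in\Sigma$ with $p(a)=p(b)=e$. So $(a,b)\in Z_n$ implies $(e,e)\in Z_n$ for all $e\in E$, which forces $a=b$. Hence $\theta$ is a Dirac measure. Since every point of $D(x)$ is the barycentre of a probability on $E$, it follows that $x$ is extreme in $D(x)$. By (F3), $\Phi$ is strictly convex.
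\end{rema}

\section{Spaces of probability measures}

Let $K$ be a compact space with a separating sequence $(Z_n)$. Products of measures are understood as Radon products. We apply Section 2 to $Q=P(K)$ and to the family ${\mathcal Y}$ of the sets
\[ \{(\alpha,\beta)\in Q^2:(\alpha\otimes\beta)(Z_n)\ge r\},\qquad n\in\N,\ r\in\Q . \]
These sets are closed, since $(\alpha,\beta)\mapsto\alpha\otimes\beta$ is continuous and $Z_n$ is closed. Every $p\in\Sigma$ then satisfies
\begin{equation}\label{increase}
(p(\alpha)\otimes p(\beta))(Z_n)\ge(\alpha\otimes\beta)(Z_n)\qquad(\alpha,\beta\in Q,\ n\in\N).
\end{equation}

\begin{theo}\label{strict}
With this choice of ${\mathcal Y}$, the function $\Phi$ is strictly convex on $P(K)$.
\end{theo}

We shall show that indecomposable flat pairs are trivial, and then decompose an arbitrary flat pair as far as possible. This scheme was suggested by Furstenberg's analysis of distal flows \cite{Fur}, although no result from that theory is used.

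\begin{lema}\label{trivial}
If $(\mu,\nu)$ is an indecomposable flat pair, then $\mu=\nu$.
\end{lema}

\noindent
{\bf Proof.} Let $\lambda=(\mu+\nu)/2$ and take $u,v$ from Proposition \ref{collapse}. For a Borel set $A$ with $s=\lambda(A)>0$, the probability $\lambda_A=s^{-1}\lambda|_A$ satisfies $\lambda+s(\lambda-\lambda_A)\in Q$. Hence $u(\lambda_A)=\mu$ and $v(\lambda_A)=\nu$.

Fix $n$ and put $c=(\mu\otimes\mu)(Z_n)$. Applying (\ref{increase}) to $u$, we get
\[ (\lambda\otimes\lambda)(Z_n\cap(A\times A'))\le c\,\lambda(A)\lambda(A') \]
for all Borel sets $A,A'$. The compact set $Z_n$ can be covered by finitely many disjoint Borel rectangles whose total measure is arbitrarily close to that of $Z_n$. Therefore $(\lambda\otimes\lambda)(Z_n)\le c\,(\lambda\otimes\lambda)(Z_n)$. If $Z_n$ is not $\lambda\otimes\lambda$-null, then $c=1$, so the closed set $Z_n$ contains $({\rm supp}\,\mu)^2$. Using $v$, it also contains $({\rm supp}\,\nu)^2$. In particular it contains $(z,z)$ for every $z\in{\rm supp}\,\lambda$.

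By the definition of a separating sequence, each pair of distinct points of ${\rm supp}\,\lambda$ thus belongs to a null $Z_n$. So $\lambda\otimes\lambda$ is concentrated on the diagonal. This means that $\lambda$ is a Dirac measure, and $\mu=\nu$.\findemo

\begin{lema}\label{metric}
Every $\lambda\in P(K)$ is concentrated on a countable union of pairwise disjoint metrizable compact sets.
\end{lema}

\noindent
{\bf Proof.} The sets $G_n=\{x:(x,x)\notin Z_n\}$ are open. Apply Lusin's theorem to the map $(1_{G_n})_n:K\to\{0,1\}^{\N}$. It shows that $\lambda$ is concentrated on countably many disjoint compact sets $L$ in which every $G_n\cap L$ is clopen. The complement of the diagonal in $L^2$ is the union of the closed sets
\[ L^2\cap Z_n\cap\big((G_n\times K)\cup(K\times G_n)\big). \]
So $L$ is a compact space with a $G_\delta$-diagonal, and is metrizable by \v{S}neider's theorem \cite[Theorem 2.13]{Gru}.\findemo\\

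\noindent
{\bf Proof of Theorem \ref{strict}.} The set ${\mathcal F}\subseteq Q^2$ of flat pairs is Borel by (F1). Fix $(\mu,\nu)\in{\mathcal F}$. We must prove that $\mu=\nu$.

Let ${\mathcal M}$ be the set of Radon probabilities on $Q^2$ that have barycentre $(\mu,\nu)$ and are concentrated on ${\mathcal F}$. It contains the Dirac measure at $(\mu,\nu)$. Give it the Choquet order: $\Theta\prec\Theta'$ if $\int\psi\,d\Theta\le\int\psi\,d\Theta'$ for every continuous convex function $\psi$ on $Q^2$. Let $(\Theta_i)$ be a chain in ${\mathcal M}$. Differences of continuous convex functions are dense in $C(Q^2)$, so the chain converges to a probability $\Theta$ with barycentre $(\mu,\nu)$, and
\begin{equation}\label{sup}
\int\psi\,d\Theta=\sup_i\int\psi\,d\Theta_i
\end{equation}
for every continuous convex $\psi$. A bounded lower semicontinuous convex function is the supremum of an upward directed family of continuous convex functions, and Radon integrals commute with such suprema. Hence (\ref{sup}) also holds for
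\[ \psi_1(\alpha,\beta)=\Phi(\alpha)+\Phi(\beta)\quad\mbox{and}\quad\psi_2(\alpha,\beta)=2\Phi\Big(\frac{\alpha+\beta}{2}\Big). \]
These two functions have the same integral for each $\Theta_i$, and therefore for $\Theta$. Since $\psi_1\ge\psi_2$ and ${\mathcal F}=\{\psi_1=\psi_2\}$, we obtain $\Theta\in{\mathcal M}$. By Zorn's lemma ${\mathcal M}$ has a maximal element, which from now on we denote by $\Theta$.

Next we pass to a Polish space. Let $L_j$ be the compact sets given by Lemma \ref{metric} for $(\mu+\nu)/2$, and put
\[ G=\Big\{\alpha\in Q:\sum_j\alpha(L_j)=1\Big\}. \]
This is a Borel face of $Q$. The function $\alpha\mapsto\alpha(L_j)$ is the infimum of a downward directed family of continuous affine functions, so $\int\alpha(L_j)\,d\Theta(\alpha,\beta)=\mu(L_j)$. The same holds for $\beta$ and $\nu$. Thus $\Theta$ is concentrated on $G^2$. We may identify $G$ with the space of probabilities on the topological sum of the sets $L_j$, and this gives $G$ a finer Polish topology. The finite powers of $G$ are then Lusin spaces: the two topologies have the same Borel sets, and every Borel probability on them is Radon \cite[Chapter II]{Sch}. As $G^2$ is hereditarily Lindel\"of, there is a sequence $(f_k)\subseteq B_{C(K)}$ separating the points of $G$. The function
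\[ \psi_0(\alpha,\beta)=\sum_k2^{-k}\big(\<\alpha,f_k\>^2+\<\beta,f_k\>^2\big) \]
is continuous and convex on $Q^2$, and strictly convex on $G^2$.

Put ${\mathcal F}_0={\mathcal F}\cap G^2$. By Lemma \ref{trivial}, every $z\in{\mathcal F}_0$ off the diagonal is the midpoint of two distinct flat pairs. These belong to ${\mathcal F}_0$ because $G$ is a face. The Jankov--von Neumann theorem \cite[Section 18.A]{Kec} says that a Borel map between standard Borel spaces has a universally measurable right inverse on its image. Apply it to the midpoint map on $\{(z_1,z_2)\in{\mathcal F}_0\times{\mathcal F}_0:z_1\ne z_2\}$. We obtain universally measurable maps $s_1,s_2:{\mathcal F}_0\to{\mathcal F}_0$ such that
\[ z=\frac{s_1(z)+s_2(z)}{2}\ \mbox{ for all }z,\qquad s_1(z)\ne s_2(z)\ \mbox{ off the diagonal}, \]
where on the diagonal we set $s_1(z)=s_2(z)=z$. Let $\Theta'$ be the average of the images of $\Theta$ under $s_1$ and $s_2$. Then $\Theta'\in{\mathcal M}$ and $\Theta\prec\Theta'$, so $\Theta'=\Theta$ by maximality. The equality $\int\psi_0\,d\Theta'=\int\psi_0\,d\Theta$ forces $s_1=s_2$ almost everywhere for $\Theta$. Therefore $\Theta$ is concentrated on the diagonal of $Q^2$, and its barycentre satisfies $\mu=\nu$.\findemo

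\section{Dual Banach spaces}

We need two elementary facts. First, a convex set carrying a lower semicontinuous strictly convex function $\Psi$ has $(*)$. Indeed, the sets
\begin{equation}\label{easy}
\Big\{(x,y):\Psi\Big(\frac{x+y}{2}\Big)\le r\Big\},\qquad r\in\Q,
\end{equation}
form a separating sequence.

Second, suppose that $\pi$ is a continuous affine map from $P(K)$ onto a compact convex set, and that $\Phi$ is bounded, lower semicontinuous and strictly convex on $P(K)$. Then so is the function
\begin{equation}\label{push}
\Psi(y)=\min\{\Phi(\alpha):\pi(\alpha)=y\},
\end{equation}
since the minimum is attained and the sublevel sets of $\Psi$ are the images of those of $\Phi$. This observation, and the passage from a function to a norm in the next proof, come from \cite[Section 2]{GOR}.\\

\noindent
{\bf Proof of Theorem \ref{dual}.} For $(i)\Rightarrow(ii)$, use (\ref{easy}) with the square of the rotund norm. The implications $(ii)\Rightarrow(iii)$ and $(iv)\Rightarrow(v)$ are obvious.

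Assume $(iii)$ and write $B=B_{X^*}$. Let $Z_n$ be the $w^*$-closures in $B\times B$ of the members of a separating sequence for $S_{X^*}$. Consider the compact sets
\[ rB\times B,\qquad B\times rB,\qquad [r,s]\cdot Z_n, \]
with $0<r<s\le1$ rational and $n\in\N$. Those of the first two kinds separate points of different norms. If $x\neq y$ and $\|x\|=\|y\|=t$, choose $n$ such that $(x,y)\in tZ_n$ and, say, $(x,x)\notin tZ_n$. Then $(x,x)\notin t'Z_n$ for all $t'$ close to $t$. So $[r,s]\cdot Z_n$ separates $x$ and $y$ when $[r,s]$ is a sufficiently short interval containing $t$. This proves $(iv)$.

Assume that $K$ is as in $(v)$. The topological sum $K'=K\times\{-1,1\}$ also has $(*)$. The map
\[ \pi:P(K')\to X^*,\qquad \pi(\alpha)(x)=\int\epsilon\,x^*(x)\,d\alpha(x^*,\epsilon), \]
is affine and $w^*$-continuous. Its image is $B'=\cconv^{\,w^*}(K\cup-K)$, which is the unit ball of an equivalent dual norm $\|\cdot\|'$. Theorem \ref{strict} and (\ref{push}) provide a bounded, $w^*$-lsc, strictly convex function $\Psi$ on $B'$. Put
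\[ h(x^*)=\Psi(x^*)+\Psi(-x^*)-2\Psi(0)+\|x^*\|',\qquad V=\{x^*\in B':h(x^*)\le 1/2\}. \]
The set $V$ is convex, symmetric and $w^*$-compact, and $V\subseteq\frac12B'$. Being convex and bounded, $h$ is norm continuous on the interior of $B'$. So $\{h<1/2\}$ is a norm open subset of $V$. It contains $0$ and, by strict convexity, the midpoint of any two distinct points of $V$. Thus $V$ is the unit ball of an equivalent dual rotund norm.\findemo\\

\noindent
{\bf Proof of Theorem \ref{CK}.} The implication $(i)\Rightarrow(ii)$ is Theorem \ref{strict}. The converse follows from (\ref{easy}), since $K$ embeds in $P(K)$. The Dirac measures form a $w^*$-compact norming copy of $K$ in $B_{C(K)^*}$, so $(i)\Leftrightarrow(iii)$ by Theorem \ref{dual}. It remains to prove $(iii)\Rightarrow(iv)$.

Let $\|\cdot\|_1$ be the variation norm, and let $\tn\cdot\tn\le\frac12\|\cdot\|_1$ be an equivalent dual rotund norm. Then $N_0=\|\cdot\|_1+\tn\cdot\tn$ is a dual rotund norm, and
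\[ N_0(\beta)-N_0(\alpha)\ge\tfrac12\|\beta-\alpha\|_1\qquad\mbox{whenever }0\le\alpha\le\beta . \]
So $N(\mu)=N_0(|\mu|)$ is an equivalent lattice norm. Its unit ball consists of the measures $\mu$ such that $-\beta\le\mu\le\beta$ for some $\beta$ with $N_0(\beta)\le1$, and is therefore $w^*$-compact. If $N(\mu)=N(\nu)=1$ and $N(\mu+\nu)=2$, then
\[ 2=N_0(|\mu+\nu|)\le N_0(|\mu|+|\nu|)\le2 . \]
Rotundity of $N_0$ gives $|\mu|=|\nu|$, and strict monotonicity gives $|\mu+\nu|=|\mu|+|\nu|$. Hence $\mu=\nu$.\findemo\\

\noindent
{\bf Proof of Corollary \ref{images}.} A continuous surjection $K\to L$ induces a continuous affine surjection $P(K)\to P(L)$. So $(a)$ follows from Theorem \ref{CK} and (\ref{push}).

In $(b)$, the function gives $(*)$ for $Q$ by (\ref{easy}), and $(*)$ passes to subspaces. If $E=\overline{{\rm ext}(Q)}$ has $(*)$, apply Theorem \ref{CK} and (\ref{push}) to the barycentre map of $P(E)$ onto $Q$.\findemo

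\section{Symmetrics on spheres}

{\bf Proof of Theorem \ref{sym-dual}.} By \cite[Theorem 1.4]{FOR}, an equivalent dual $w^*$-LUR norm exists if and only if some equivalent dual norm has a metrizable sphere, if and only if some such norm has a Moore sphere. So it suffices to show that a symmetrizable sphere $S=(S_{X^*},w^*)$ is a Moore space. We use two facts from \cite[Section 9]{Gru}: compact symmetrizable spaces are metrizable, and first countable symmetrizable spaces are semi-metrizable.

The sphere is a $G_\delta$ subset of the compact space $B_{X^*}$. Hence each $x^*\in S$ lies in a compact set $L\subseteq S$ that is a $G_\delta$ in $B_{X^*}$. Being closed in $S$, the set $L$ is symmetrizable, and so metrizable. Then $x^*$ is a $G_\delta$ point of $B_{X^*}$, and has a countable neighbourhood base. It follows that $S$ is semi-metrizable. It is also \v{C}ech-complete, hence a $p$-space. By a theorem of Burke and Stoltenberg \cite{BS}, every semi-metrizable $p$-space is a Moore space.\findemo\\

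The next proof combines the usual well-ordering argument for semi-metric spaces with Mazur's theorem, in the spirit of \cite{MOTV}. It relies on the following criterion \cite{MOT}. A Banach space $X$ has an equivalent LUR norm provided that, for every $\varepsilon>0$, the sphere $S_X$ is a countable union of sets $A$ such that each point of $A$ lies in a slice of $A$ of norm diameter less than $\varepsilon$.\\

\noindent
{\bf Proof of Theorem \ref{sym-weak}.} The implication $(i)\Rightarrow(ii)$ is obvious, and $(ii)\Rightarrow(iii)$ follows from \cite[Theorem 1.1]{FOR}. Assume $(iii)$. For $y\in S_X$ and $n\in\N$, choose a slice $g_n(y)$ of $S_X$ with $y\in g_n(y)\subseteq B_\rho(y,1/n)$. Well-order $S_X$, and let $y_n(x)$ be the first $y$ such that $x\in g_n(y)$. Since $\rho(x,y_n(x))<1/n$, the sequence $(y_n(x))$ converges weakly to $x$.

Fix $\varepsilon>0$. For $m\in\N$ and a finite sequence of rationals $t=(t_1,\dots,t_k)$, let $A_{m,t}$ be the set of $x\in S_X$ such that
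\[ \Big\|x-\sum_{n=1}^kt_ny_n(x)\Big\|<\varepsilon\quad\mbox{and}\quad B_\rho(x,1/m)\subseteq g_n(y_n(x))\ \mbox{ for }n\le k . \]
By Mazur's theorem, and because the slices are open, these countably many sets cover $S_X$. Suppose that $x,x'\in A_{m,t}$ and $\rho(x,x')<1/m$. For $n\le k$ we have $x'\in g_n(y_n(x))$ and $x\in g_n(y_n(x'))$, so $y_n(x)=y_n(x')$ by minimality. Thus $\|x-x'\|<2\varepsilon$. The slice $A_{m,t}\cap g_m(x)$ therefore has diameter at most $4\varepsilon$, and the criterion gives $(i)$.\findemo\\

The example is built on a version of the classical bow-tie plane; see \cite[Section 9]{Gru} for spaces of this kind.\\

\noindent
{\bf Proof of Theorem \ref{example}.} For distinct $p,q\in\R^2$, let $s(p,q)\in[0,+\infty]$ be the absolute value of the slope of the line through $p$ and $q$. Put
\[ d(p,q)=\min\{1,|p-q|+s(p,q)\},\qquad d(p,p)=0 . \]
The function $d(p,\cdot)$ is continuous on $\R^2\setminus\{p\}$ for the Euclidean topology. For $f\in\ell_\infty(\R^2)$ set
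\[ \omega_n^f(p)=\sup\{|f(p)-f(q)|:d(p,q)<1/n\}. \]
Let $F$ consist of the bounded functions $f$ such that $\omega_n^f\to0$ pointwise. This is a closed unital subalgebra of $\ell_\infty(\R^2)$ that contains $C_0(\R^2)$ and every $d(p,\cdot)$. In particular it is norming for $X=\ell_1(\R^2)$. We have $F=C(L)$ for a compact space $L$ containing the set $\R^2$, and $X$ is the subspace of $F^*$ formed by the measures carried by countable subsets of $\R^2$. Take $(h_k)$ dense in the unit ball of $C_0(\R^2)$, and give $F^*$ and $X$ the $\sigma(F^*,F)$-lsc norm
\[ \|z\|^2=\|z\|_1^2+\kappa(z),\qquad \kappa(z)=\sum_k2^{-k}\<z,h_k\>^2 . \]
All subsets of $X$ below carry the topology $\sigma(X,F)$.

\emph{Slices form a base at each point of $S_X$.} Suppose that $x\in S_X$ is the midpoint of $y,z\in B_{F^*}$. Then $\|y\|_1=\|z\|_1=\|x\|_1$, and $\<y,h_k\>=\<z,h_k\>$ for all $k$. The first relation gives $|y|+|z|=2|x|$, so $y,z\in X$. The second then gives $y=z$. Thus $x$ is extreme in $B_{F^*}$, and the assertion follows from Choquet's lemma.

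\emph{The sphere $S_X$ is semi-metrizable.} Since $\kappa$ is continuous on bounded sets, the radial projection is a homeomorphism of $S_X$ onto $S_1=\{x\in X:\|x\|_1=1\}$. So we may work on $S_1$.

Given $x\in S_1$ and $n\in\N$, choose a finite set $A$ with $\sum_{q\notin A}|x(q)|<1/n$. Choose $r\in(0,1/n)$ so small that the functions $f_p=(1-d(p,\cdot)/r)^+\in F$, $p\in A$, have disjoint supports. Then
\[ g_n(x)=\Big\{y\in S_1:\sum_{p\in A}|\<y,f_p\>-x(p)|<1/n\Big\} \]
is an open neighbourhood of $x$. Let $y\in g_n(x)$ and put $m_p=\<|y|,f_p\>$. We have $\sum_{p\in A} m_p\le1$ and $\sum_{p\in A}(|x(p)|-m_p)^+<1/n$. Consequently
\[ \sum_{p\in A}m_p>1-\frac2n,\qquad\sum_{p\in A}(m_p-|x(p)|)^+<\frac2n . \]
Take $f\in F$ with $\|f\|_\infty\le1$. The number $\<x,f\>$ is within $2/n$ of $\sum_pf(p)\<y,f_p\>$, and $\<y,f\>$ is within $2/n$ of $\sum_p\<y,ff_p\>$. These two sums differ by at most
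\[ \sum_{p\in A}\sum_qf_p(q)\,|y(q)|\,|f(p)-f(q)| . \]
This quantity is bounded by $\<|y|,\omega^f_n\>$, and also by $\sum_pm_p\omega^f_n(p)\le\<|x|,\omega^f_n\>+4/n$. Therefore
\begin{equation}\label{estimate}
|\<x-y,f\>|\le\frac8n+\min\{\<|x|,\omega_n^f\>,\<|y|,\omega_n^f\>\}.
\end{equation}
Define
\[ \rho(x,y)=\inf\big(\{1\}\cup\{1/n:y\in g_n(x)\mbox{ or }x\in g_n(y)\}\big). \]
Each ball $B_\rho(x,\varepsilon)$ contains some $g_n(x)$. The estimate (\ref{estimate}) is symmetric in $x$ and $y$, and $\<|x|,\omega_n^f\>$ decreases to $0$. Hence each neighbourhood of $x$ contains a ball around $x$, and $\rho(x,y)=0$ only if $x=y$. So $\rho$ semi-metrizes $S_1$. Together with the previous step, this shows that $S_X$ is symmetrized with slices.

\emph{There is no equivalent $\sigma(X,F)$-lsc and $\sigma(X,F)$-LUR norm.} Suppose that $\tn\cdot\tn$ is one, and let $(e_p)$ be the unit vectors of $X$. For each $p$, the $\sigma(X,F)$-LUR property at $e_p$, tested on the functional $d(p,\cdot)$, gives a rational $\eta>0$ such that for all $q$
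\begin{equation}\label{lur}
\tn e_q\tn<\tn e_p\tn+\eta\ \mbox{ and }\ \tfrac12\tn e_p+e_q\tn>\tn e_p\tn-\eta\quad\Longrightarrow\quad d(p,q)<1 .
\end{equation}
Choose a rational $c$ with $\big|\tn e_p\tn-c\big|<\eta/2$. By lower semicontinuity there is $f\in F$, of dual norm at most $1$, with $f(p)>c-\eta/2$. Then there is $m\in\N$ such that $f(q)>c-\eta/2$ whenever $d(p,q)<1/m$.

By Baire's theorem, a single triple $(\eta,c,m)$ serves for a set $E$ of points that is dense in an open Euclidean disc $O$. Fix $p\in E\cap O$, with its functional $f$. The set $\{q\in O\setminus\{p\}:d(p,q)<1/m\}$ is nonempty and Euclidean open, so it contains distinct points $q,q'\in E$ with $s(q,q')>1$. Thus $d(q,q')=1$. On the other hand $\tn e_{q'}\tn<\tn e_q\tn+\eta$ and
\[ \tfrac12\tn e_q+e_{q'}\tn\ge\tfrac12(f(q)+f(q'))>c-\eta/2>\tn e_q\tn-\eta . \]
This contradicts (\ref{lur}) at the point $q$.\findemo

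{\footnotesize
\begin{thebibliography}{99}

\bibitem{BS} D. K. Burke, R. A. Stoltenberg, A note on $p$-spaces and Moore spaces, {\it Pacific J. Math.} {\bf 30} (1969), 601--608.

\bibitem{DD} S. Dantas, M. Doucha, Strongly Choquet--Deny groups and invariant strictly convex renormings, arXiv:2610.23584.

\bibitem{Ell} R. Ellis, Distal transformation groups, {\it Pacific J. Math.} {\bf 8} (1958), 401--405.

\bibitem{FOR} S. Ferrari, J. Orihuela, M. Raja, Generalized metric properties of spheres and renorming of Banach spaces, arXiv:1605.08175.

\bibitem{Fur} H. Furstenberg, The structure of distal flows, {\it Amer. J. Math.} {\bf 85} (1963), 477--515.

\bibitem{GOR} L. Garc\'{\i}a-Lirola, J. Orihuela, M. Raja, Compact convex sets that admit a lower semicontinuous strictly convex function, arXiv:1510.07921.

\bibitem{Gru} G. Gruenhage, Generalized metric spaces, in {\it Handbook of Set-Theoretic Topology}, North-Holland, 1984, 423--501.

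\bibitem{Kec} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{MOT} A. Molt\'o, J. Orihuela, S. Troyanski, Locally uniformly rotund renorming and fragmentability, {\it Proc. London Math. Soc.} {\bf 75} (1997), 619--640.

\bibitem{MOTV} A. Molt\'o, J. Orihuela, S. Troyanski, M. Valdivia, On weakly locally uniformly rotund Banach spaces, {\it J. Funct. Anal.} {\bf 163} (1999), 252--271.

\bibitem{OST} J. Orihuela, R. J. Smith, S. Troyanski, Strictly convex norms and topology, {\it Proc. London Math. Soc.} {\bf 104} (2012), 197--222.

\bibitem{Raj03} M. Raja, Weak$^*$ locally uniformly rotund norms and descriptive compact spaces, {\it J. Funct. Anal.} {\bf 197} (2003), 1--13.

\bibitem{Sch} L. Schwartz, {\it Radon Measures on Arbitrary Topological Spaces and Cylindrical Measures}, Oxford University Press, 1973.

\bibitem{Smi09} R. J. Smith, Gruenhage compacta and strictly convex dual norms, {\it J. Math. Anal. Appl.} {\bf 350} (2009), 745--757.

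\bibitem{Smi19} R. J. Smith, A topological characterization of dual strict convexity in Asplund spaces, arXiv:1909.00678.

\bibitem{Smi24} R. J. Smith, Gruenhage spaces and their influence on Banach space renorming theory, arXiv:2412.04401.

\end{thebibliography}
}

\end{document}
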